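\documentclass[10pt]{amsart}
\usepackage[all]{xy}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\title{The homotopy Leray spectral sequence by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{thmi}{Theorem}
\newtheorem{propi}[thmi]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{num}[thm]{}
\numberwithin{equation}{thm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\newcommand{\T}{\mathscr T}
\newcommand{\U}{\mathscr U}
\newcommand{\SH}{\mathrm{SH}}
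\newcommand{\un}{\mathbf 1}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\renewcommand{\AA}{\mathbf A}
\newcommand{\PP}{\mathbf P}
\newcommand{\GG}{\mathbf G_m}
\newcommand{\Lm}{L_{\mathrm{mot}}}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Asok, D\'eglise and Nagel on the homotopy Leray spectral sequence, including the theorem of Bondarko and D\'eglise on which it rests. The spectral sequence comes from a single exact couple, and the description of its $E^2$-page reduces to a connectivity property of the unit object. For motivic spectra this property follows from a dimension count, without resolution of singularities, alterations or absolute purity. The theorem therefore holds with integral coefficients over every noetherian finite dimensional base with a dimension function.
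\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the motivic analogue of the Leray--Serre spectral sequence. In topology, the spectral sequence of a fibration $f:X\to B$ has two constructions. One can filter $B$ by its skeleta; the first page is then made of the homology of the fibers, and convergence is clear if $B$ is finite dimensional. One can also filter the direct image of the coefficients by its truncations; the second page is then the homology of $B$ with local coefficients.

\medskip
In algebraic geometry the skeleta are replaced by the niveau filtration, studied by Bloch and Ogus \cite{BO}. Rost filtered the base in this way to obtain the spectral sequence of a morphism for Chow groups with coefficients \cite[\S 8]{Ro}. Asok, D\'eglise and Nagel \cite{ADN} treated arbitrary motivic spectra by the second construction. They truncate for the $\delta$-homotopy $t$-structure, a version of Ayoub's perverse homotopy $t$-structure \cite{Ay1}, and compute the resulting $E^2$-page by an auxiliary niveau spectral sequence.

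The depth of their theorem lies in a result of Bondarko and D\'eglise \cite[Th.~3.3.1]{BD}: both halves of this $t$-structure are detected at points. To prove it, one shows by resolution of singularities or alterations that regular proper schemes generate. One then treats these generators by absolute purity and by connectivity over fields. This is why \cite{ADN}, like the later work \cite{DFJ}, inverts the residue characteristics.

\medskip
We use the first construction, and we build the $t$-structure directly. In the next three statements, $\T$ is any motivic triangulated category in which the $\delta$-homotopy $t$-structure exists (Definition~\ref{df:t}). They contain Theorem~1, Proposition~2 and Theorem~3 of \cite{ADN}, in the precise forms 4.1.2, 4.1.9 and 4.2.5 given there.

\begin{thmi}\label{thm:main}
Let $f:X\to B$ be a morphism of schemes and let $\G\in\T(X)$. There is a convergent spectral sequence, natural in $\G$,
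\[
E^2_{p,q}=A_p^\delta\big(B,H^\delta_q(f_*\G)\big)\Rightarrow H_{p+q}(X,\G)
\]
with the following properties.
\begin{itemize}
\item[i)] $E^2_{p,q}=0$ unless $p=\delta(x)$ for some $x\in f(X)$. In particular, $E^2_{p,q}=0$ unless $\delta_-(B)\le p\le\delta_+(B)$.
\item[ii)] The Gersten complex of the homotopy module $H^\delta_q(f_*\G)$, whose homology is $E^2_{*,q}$, has the form
\[
\cdots\to\bigoplus_{x\in B_{(p)}}H_{p+q}(X_x,\G)\to\bigoplus_{x\in B_{(p-1)}}H_{p+q-1}(X_x,\G)\to\cdots.
\]
\item[iii)] The $p$-th step $N_pH_n(X,\G)$ of the filtration of the abutment consists of the classes supported over a closed subset $Z\subset B$ with $\delta(Z)\le p$.
\end{itemize}
\end{thmi}

If $\pi:X\to S$ is separated and essentially of finite type and $\G=\pi^!\E$, then the abutment is the bivariant group $\E_{p+q}(X/S)$, and the summands in ii) are the groups $\E_*(X_x/S)$. The next result says that we have constructed the spectral sequence of \cite{ADN} itself. Such a comparison is announced without proof in \cite[Rem.~4.1.12]{ADN}.

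\begin{propi}\label{prop:comp}
Up to signs, the exact couple underlying the $E^2$-page of Theorem~\ref{thm:main} is isomorphic to the exact couple of the tower of truncations of $f_*\G$:
\[
D_{p,q}=H_{p+q}(B,\tau_{\ge q}f_*\G),\qquad E_{p,q}=H_p\big(B,H^\delta_q(f_*\G)\big).
\]
The image of $H_n(B,\tau_{\ge q}f_*\G)$ in $H_n(X,\G)$ is $N_{n-q}H_n(X,\G)$.
\end{propi}

\begin{thmi}\label{thm:coh}
In cohomological notation the spectral sequence reads
\[
E_2^{p,q}=A^p_\delta\big(B,H^q_\delta(f_*\G)\big)\Rightarrow H^{p+q}(X,\G).
\]
If $\G$ is a ring spectrum and $\delta\ge0$ on $B$, it is a spectral sequence of differential graded algebras (in general without unit), converging to the cohomology ring. The product on $E_2$ is induced by the product on $H^*_\delta(f_*\G)$.
\end{thmi}

The hypothesis $\delta\ge0$ is the one under which products are constructed in \cite[Prop.~4.2.3]{ADN}, and it cannot be dropped (Remark~\ref{rem:pos}). It forces all products to vanish outside the column $p=0$. This observation replaces the spectral diagrams and Douady's construction used in \emph{loc.\ cit.}

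It remains to produce the $t$-structure.

\begin{thmi}\label{thm:t}
The $\delta$-homotopy $t$-structure exists over every scheme if and only if
\begin{equation}\tag{V}
\un_P[\delta(P)]\ge0\quad\text{for every nonempty scheme }P,
\end{equation}
in the pointwise sense of Definition~\ref{df:t}. Condition \textup{(V)} holds:
\begin{itemize}
\item[i)] for $\SH$, and more generally whenever the unit of $\T$ is a connective motivic spectrum, as it is in all the examples of \cite{ADN};
\item[ii)] for every $\T$ satisfying the axioms \textup{(T1)--(T4)} of \cite{ADN}.
\end{itemize}
\end{thmi}

Part i) is the main simplification. Condition (V) is proved on a singular scheme exactly as on a regular one, so there is no need to find regular generators. We use no resolution, alteration, transfer, absolute purity or presentation lemma for it, and no prime is inverted. To our knowledge, the resulting integral statement for $\SH$ over a general base is new. In part ii) resolution of singularities is one of the hypotheses, and we do use it. That part only abridges the argument of \cite{BD}. It is included so that no case of the theorem depends on a result of \cite{ADN} or \cite{BD}.

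\medskip
Several ideas below are borrowed. The generators of the $t$-structure and the shape of the proof of Theorem~\ref{thm:crit} are those of \cite{BD}. The principle that motivic localization preserves connectivity measured against dimension goes back to Voevodsky \cite{Vo} and Morel \cite{Mo}; see \cite{SS} for a general base. Its local form is due to Ayoub \cite{Ay2} and, over a base, to Bouis and Kundu \cite[\S 2]{BK}, who rely on \cite[Th.~3.30]{CM}. Section~\ref{ss:sphere} is a version of their argument with supports, made self-contained by an induction in the style of Brown and Gersten \cite{BG}. Bouis and Kundu also sketch a perverse $t$-structure on $\SH(S)$ by prescribing its non-negative part \cite[\S 3]{BK}; they do not describe its negative part, which is needed here. Finally, Proposition~\ref{prop:comp} is an instance of Deligne's d\'ecalage. For earlier comparisons of this kind see \cite{Pa}, \cite[\S 2.6]{Bo1} and \cite{De}, and for the relative setting \cite{Bo2}.

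\medskip
Section~\ref{sec:t} proves Theorem~\ref{thm:t}, and Section~\ref{sec:ss} proves the other three statements. A reader who grants the $t$-structure, as \cite{ADN} does, can go directly from Definition~\ref{df:t} to the proof of Theorem~\ref{thm:main} in Section~\ref{ss:hom}.

\section*{Notations and conventions}

\noindent\textbf{Geometry}. Schemes are noetherian and finite dimensional, and carry a dimension function $\delta$. In particular $\delta$ drops strictly under proper specialization. A \emph{$B$-scheme} is a separated scheme of finite type over $B$. For a point $y$ of a $B$-scheme lying over $b\in B$, we put $\delta(y)=\delta(b)+\trd(\kappa(y)/\kappa(b))$. The maximum of $\delta$ on $Y$ is $\delta(Y)=\delta_+(Y)$, its minimum is $\delta_-(Y)$, and $\delta(\emptyset)=-\infty$. We write $B_{(p)}=\{x\in B\mid\delta(x)=p\}$. Locally closed subsets are given their reduced structure.

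\medskip
\noindent\textbf{Motivic stable homotopy}. As in \cite{ADN}, $\T$ is a motivic triangulated category \cite[Def.~2.4.45]{CD1} with a motivic adjunction $\varphi^*:\SH\rightleftarrows\T:\varphi_*$. We assume that the Tate twists of smooth schemes are compact generators; this is axiom (T1), with compactness as in \cite{BD}. We write $\F\{r\}=\F(r)[r]$. For a $B$-scheme $g:Y\to B$ we put $M(Y)=g_!\un_Y\in\T(B)$. The six functor formalism \cite[Th.~2.4.50]{CD1} gives the following.
\begin{itemize}
\item[(F1)] For $Z\subset Y$ closed, there is a natural distinguished triangle $M(Y-Z)\to M(Y)\to M(Z)\xrightarrow{+1}$.
\item[(F2)] $f^*M(Y)=M(X\times_BY)$ for every $f:X\to B$, and $M(Y)\otimes M(Y')=M(Y\times_BY')$.
\item[(F3)] $g_!=g_*$ if $g$ is proper, and $g^!=g^*\{d\}[d]$ if $g$ is smooth with trivial tangent bundle of rank $d$.
\end{itemize}
By (F1), (F3) and noetherian induction, the objects $M(Y)\{r\}$ are compact and generate $\T(B)$.

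For $\F\in\T(B)$ and a point $y$ of a $B$-scheme $Y$, we put
\[
H_n(Y,\F)=\Hom\big(M(Y)[n],\F\big),\qquad H_n(y,\F)=\varinjlim_V H_n(V,\F),
\]
where $V$ runs over the nonempty open subsets of $\overline{\{y\}}$. A class in $H_n(Y,\F)$ is \emph{supported} on a closed subset $Z$ if it comes from $H_n(Z,\F)$, or equivalently if it vanishes on $Y-Z$. The group $H_n(y,\F)$ depends only on the morphism $\Spec\kappa(y)\to B$. After choosing generators of the field $\kappa(y)$, we may therefore assume that $y$ is a point of some $\AA^d_B$.

For $f:X\to B$, $\G\in\T(X)$ and $x\in B$, we put $H_n(X_x,\G)=\varinjlim_V H_n(X\times_BV,\G)$, with $V$ nonempty and open in $\overline{\{x\}}$. By (F2) and adjunction,
\begin{equation}\tag{BC}
H_n(Y,f_*\G)=H_n(X\times_BY,\G),\qquad H_n(x,f_*\G)=H_n(X_x,\G).
\end{equation}
For $\G=\pi^!\E$, the groups $H_n(X,\G)$ and $H_n(X_x,\G)$ are those denoted $\E_n(X/S)$ and $\E_n(X_x/S)$ in \cite{ADN}. If $\pi$ is only essentially of finite type, this translation uses the continuity of $\T$, as it does there. Raising an index changes its sign.

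\section{Homotopy $t$-structure and connectivity}\label{sec:t}

This section proves Theorem~\ref{thm:t}. Section~\ref{ss:supp} contains a lemma on supports that is used throughout, and Section~\ref{ss:crit} reduces the existence of the $t$-structure to (V). Sections~\ref{ss:sphere} and~\ref{ss:abs}, which are independent of each other, verify (V) in cases i) and ii).

\subsection{Supports}\label{ss:supp}

\begin{df}\label{df:t}
Let $\F\in\T(B)$ and $q\in\ZZ$. We write $\F\ge q$ (resp. $\F<q$) if
\[
H_n(y,\F\{r\})=0\quad\text{for }n<\delta(y)+q\quad(\text{resp. for }n\ge\delta(y)+q),
\]
for all $r\in\ZZ$ and all points $y$ of all $B$-schemes. If the objects $\ge0$ and the objects $<0$ form a $t$-structure, it is called the \emph{$\delta$-homotopy $t$-structure}. Its truncation and homology functors are written $\tau_{\ge q}$, $\tau_{<q}$ and $H^\delta_q$, and the objects of its heart are the \emph{homotopy modules}.
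\end{df}

This is \cite[Def.~2.1.5]{ADN}. Both conditions are stable under extensions, sums and retracts. The following lemma does not assume that they form a $t$-structure.

\begin{lm}\label{lm:supp}
Let $\F\in\T(B)$ and let $Y$ be a $B$-scheme.
\begin{itemize}
\item[(a)] If $\F\ge q$, every class in $H_n(Y,\F)$ is supported on a closed subset $Z$ with $\delta(Z)\le n-q$.
\item[(b)] If $\F<q$, then $H_n(Y,\F)=0$ for $n\ge\delta(Y)+q$.
\item[(c)] If $\F\ge0$ and $\F<0$, then $\F=0$.
\item[(d)] If $g:P\to B$ is a $B$-scheme and $\G\ge0$ in $\T(P)$, then $g_*\G\ge0$.
\end{itemize}
\end{lm}

\begin{proof}
Let $Z$ be a minimal closed subset supporting a given class in $H_n(Y,\F)$. Then $H_n(z,\F)\neq0$ for every generic point $z$ of $Z$. Otherwise a lift of the class to $H_n(Z,\F)$ would vanish on an open neighborhood $V$ of $z$ in $Z$, and the class would be supported on $Z-V$. This gives (a) and (b). In case (c) it gives $H_*(Y,\F\{r\})=0$ for all $Y$ and $r$, so that $\F=0$.

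For (d), let $\delta(y)>n$. By (BC), a class in $H_n(y,g_*\G\{r\})$ is represented in $H_n(P\times_BV,\G\{r\})$ for some open $V\subset\overline{\{y\}}$. By (a) it is supported on a closed $Z$ with $\delta(Z)\le n$. The closure $W$ of the image of $Z$ in $V$ has $\delta(W)\le n$, so $y\notin W$. The class vanishes over $V-W$.
\end{proof}

\subsection{Reduction to the unit object}\label{ss:crit}

\begin{thm}\label{thm:crit}
The $\delta$-homotopy $t$-structure exists over every scheme if and only if \textup{(V)} holds. In that case, if $\delta\ge0$ on $B$, the objects $\ge0$ of $\T(B)$ are stable under tensor products.
\end{thm}

\begin{proof}
By Lemma~\ref{lm:supp}(b), there is no nonzero map from $\un_P[\delta(P)]$ to an object $<0$. So (V) is necessary.

Assume (V). Let $\U\subset\T(B)$ be the smallest class that is stable under sums, extensions and $[1]$ and contains the objects $M(P)\{r\}[\delta(P)]$, for $P$ projective over $B$ and $r\in\ZZ$. A class generated in this way by a set of compact objects is the non-negative part of a $t$-structure \cite[Th.~A.1]{AJS}. Let $\U^\perp$ be its negative part.

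The generators are $\ge0$ by (V) and Lemma~\ref{lm:supp}(d). Hence all objects of $\U$ are $\ge0$.

Next, every $\F\in\U^\perp$ is $<0$. Indeed, let $y\in\AA^d_B$, let $P$ be its closure in $\PP^d_B$, and let $Z\subsetneq P$ be closed, so that $\delta(Z)\le\delta(y)-1$. For $n\ge\delta(y)$, both ends of the exact sequence
\[
H_n(P,\F\{r\})\to H_n(P-Z,\F\{r\})\to H_{n-1}(Z,\F\{r\})
\]
vanish by the definition of $\U^\perp$. Thus $H_n(y,\F\{r\})=0$.

Now let $\F$ be arbitrary, and take a triangle $\F'\to\F\to\F''\xrightarrow{+1}$ with $\F'\in\U$ and $\F''\in\U^\perp$. If $\F\ge0$, then $\F''$ is both $\ge0$ and $<0$, so it vanishes by Lemma~\ref{lm:supp}(c). Likewise, if $\F<0$ then $\F'=0$. So $\U$ and $\U^\perp$ are exactly the two classes of Definition~\ref{df:t}.

The last assertion can be checked on generators. There it follows from (F2), since $\delta\ge0$ implies $\delta(P\times_BP')\le\delta(P)+\delta(P')$.
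\end{proof}

\subsection{Connectivity of motivic spectra}\label{ss:sphere}

\begin{num}\label{num:pre}
Fix a scheme $S$. For a point $y$ of a smooth $S$-scheme $Y$, put $c(y)=\dim\mathcal O_{Y,y}$. The function $c$ is preserved by \'etale maps and increases strictly under proper specialization. A closed subset has \emph{codimension $\ge n$} if $c\ge n$ on it.

Let $A$ be a presheaf of spectra on smooth $S$-schemes. For $W\subset Y$ closed and $y\in Y$, put
\[
A^n(Y)=\pi_{-n}A(Y),\qquad A^n_W(Y)=\pi_{-n}\,\mathrm{fib}\big(A(Y)\to A(Y-W)\big),\qquad A^n_y=\varinjlim_{U\ni y}A^n_{\overline{\{y\}}\cap U}(U),
\]
where $U$ runs over the open neighborhoods of $y$. Borrowing Ayoub's term, we call $A$ \emph{preconnective} if the following holds for all $n\ge1$:
\begin{itemize}
\item[$(\mathrm P_n)$] for every $Y$, every class in $A^n(Y)$ vanishes outside a closed subset of codimension $\ge n$.
\end{itemize}
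A presheaf of connective spectra is preconnective. Preconnectivity passes to suspensions, sums, retracts and filtered colimits. It also passes to extensions: make the class vanish in the quotient, lift it on the resulting open set, and shrink again. Hence it passes to all colimits.

We recall three standard facts from the construction of $\SH(S)$; see \cite[\S\S 2.3, 3.1, 3.2]{MV} and \cite[\S 5]{Vo}.
\begin{itemize}
\item[(H1)] The Nisnevich sheafification $LA$ vanishes on $\emptyset$ and satisfies Nisnevich excision. The map $A^n\to(LA)^n$ is bijective in the colimit over the Nisnevich neighborhoods of any point.
\item[(H2)] The motivic localization is $\Lm A=\varinjlim_k(L\circ\Sing)^kA$, where $\Sing A=|A(-\times\Delta^\bullet)|$ and $\Delta^m\simeq\AA^m$.
\item[(H3)] For $\E\in\SH(S)$, let $\Gamma\E$ be the sheaf sending $Y$ to the spectrum of maps $\Sigma^\infty Y_+\to\E$. The functor $\Gamma$ is exact and preserves colimits. For $V$ smooth over $S$ and $r\in\ZZ$,
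\[
\Gamma\big(\Sigma^\infty V_+\{r\}\big)=\varinjlim_{k\gg0}\ \Omega^k_{\GG}\Lm\Sigma^\infty_{S^1}\big(V_+\wedge\GG^{\wedge(k+r)}\big).
\]
\end{itemize}
We shall see that each of these operations preserves preconnectivity.
\end{num}

\begin{lm}\label{lm:prod}
Let $T$ be smooth of relative dimension $m$ over $S$. If $A$ is preconnective, so is $Y\mapsto\Sigma^mA(Y\times_ST)$.
\end{lm}

\begin{proof}
A class in $A^{n+m}(Y\times_ST)$ vanishes outside a closed subset of codimension $\ge n+m$. The projection to $Y$ lowers $c$ by at most $m$, so the closure $W$ of the image of that subset has codimension $\ge n$. The class vanishes on $(Y-W)\times_ST$.
\end{proof}

\begin{lm}\label{lm:nis}
If $A$ is preconnective, then $LA$ is preconnective, and $(LA)^n_y=0$ whenever $n>c(y)$.
\end{lm}

\begin{proof}
Put $C=LA$. Since $C(\emptyset)=0$, it satisfies $(\mathrm P_0)$. Let $n\ge1$ and assume that $C$ satisfies $(\mathrm P_{n-1})$.

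Let $c(y)<n$. Put $W=\overline{\{y\}}$, and let $\alpha\in C^n_W(Y)$ represent an element of $C^n_y$. By excision, $C^n_y$ does not change if we replace $Y$ by a Nisnevich neighborhood of $y$. By (H1) we may thus assume that the image of $\alpha$ in $C^n(Y)$ comes from $A^n(Y)$. It then vanishes outside a closed subset of codimension $\ge n$, which misses $y$. After shrinking $Y$, we get $\alpha=\partial\beta$ with $\beta\in C^{n-1}(Y-W)$.

By $(\mathrm P_{n-1})$, the class $\beta$ vanishes outside a closed subset $Z\subset Y-W$ of codimension $\ge n-1$. The closure $\overline Z$ in $Y$ misses $y$, for otherwise $y$ would be a proper specialization of a point of $Z$, and $c(y)\ge n$. So $\alpha$ vanishes on the neighborhood $Y-\overline Z$ of $y$. This proves $C^n_y=0$.

Finally, take a class in $C^n(Y)$ and a minimal closed subset outside which it vanishes. As in Lemma~\ref{lm:supp}, excision and minimality give $C^n_z\ne0$ at each generic point $z$ of this subset. Hence $c(z)\ge n$, which proves $(\mathrm P_n)$.
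\end{proof}

We call $\E\in\SH(S)$ \emph{connective} if it lies in the subcategory generated under colimits and extensions by the objects $\Sigma^\infty V_+\{r\}$, for $V$ smooth over $S$ and $r\in\ZZ$.

\begin{thm}\label{thm:conn}
If $\E\in\SH(S)$ is connective, then $\E[\delta(S)]\ge0$. Consequently, $\T$ satisfies \textup{(V)} if $\varphi_*\un_S$ is connective for every $S$.
\end{thm}

\begin{proof}
The presheaf $\Sing A$ is the colimit of its semi-simplicial skeleta, whose successive quotients are the presheaves $\Sigma^mA(-\times\Delta^m)$. So $\Sing$ preserves preconnectivity, by Lemma~\ref{lm:prod}. By Lemma~\ref{lm:nis} and (H2), so does $\Lm$. If $A$ is motivically local, then $\Omega_{\GG}A=\Sigma\Omega_{\PP^1}A$ is a retract of $\Sigma A(-\times\PP^1)$, and Lemma~\ref{lm:prod} applies again. Now (H3) shows that $\Gamma(\E\{r\})$ is a preconnective sheaf for every $r$.

Let $y\in\AA^d_S$. By (F1) and (F3),
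\begin{equation}\label{eq:loc}
H_n(y,\E\{r\})=\Gamma\big(\E\{r+d\}\big)^{d-n}_y.
\end{equation}
By Lemma~\ref{lm:nis} this group vanishes if $d-n>c(y)$. As $\delta$ drops strictly under specialization,
\[
c(y)\le\delta(\AA^d_S)-\delta(y)=d+\delta(S)-\delta(y).
\]
So the group vanishes for $n<\delta(y)-\delta(S)$, which is the first assertion.

For $\F\in\T(S)$, the group $H_n(y,\F\{r\})$ is expressed in the same way by cohomology with supports of open subsets of $\AA^d_S$. By adjunction it is the group \eqref{eq:loc} for $\E=\varphi_*\F$. The second assertion follows.
\end{proof}

\begin{ex}
The theorem applies to $\SH$, to $\SH[1/p]$, and to modules over the pullbacks of any connective commutative ring spectrum. It also applies to the categories of motives in \cite{ADN}, through their usual descriptions as categories of modules. If $R$ is a $\QQ$-algebra, then $\varphi_*\un$ is a retract of $\un\otimes R$ \cite[Th.~16.2.13]{CD1}. Over a field whose characteristic exponent is invertible in $R$, it is the pullback of the motivic Eilenberg--MacLane spectrum \cite[Th.~5.1]{CD2}. The latter is connective, being the $\GG$-spectrum with terms $R_{tr}(\GG^{\wedge k})$. (These two descriptions belong to the foundations of those categories, and we do not claim that their proofs avoid alterations.)
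\end{ex}

\subsection{Abstract coefficients}\label{ss:abs}

\begin{num}
For a general $\T$, three further axioms are imposed in \cite{ADN}. Axiom (T2) is continuity. Axiom (T3), homotopical compatibility, is condition (V) for regular schemes. Axiom (T4) provides resolution of singularities in one of the following forms:
\begin{itemize}
\item[(a)] every integral scheme admits a proper birational morphism from a regular scheme;
\item[(b)] the schemes are essentially of finite type over a field of characteristic exponent $p$, and $\T$ is $\ZZ[1/p]$-linear;
\item[(c)] the schemes are essentially of finite type over an excellent scheme of dimension $\le3$, and $\T$ is $\QQ$-linear.
\end{itemize}
In cases (b) and (c) we use two published results.
\begin{itemize}
\item An integral scheme $P$ of finite type over a quasi-excellent scheme of dimension $\le3$ has a projective alteration with regular source, such that every prime dividing its degree is a residue characteristic of $P$ \cite[Th.~1.2.5]{Te}.
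\item Let $v:\Spec K'\to\Spec K$ be a simple field extension of degree $d$. The endomorphism $d_\epsilon=\lceil d/2\rceil+\lfloor d/2\rfloor\langle-1\rangle$ of $\un_K$ factors through the unit map $\un_K\to v_*\un_{K'}$ in $\SH(K)$ \cite[\S 2.2]{EK}, and hence in $\T(K)$.
\end{itemize}
Here $\langle-1\rangle$ is an involution of the unit object. It is compatible with pullback and equals $1$ in characteristic $2$.
\end{num}

\begin{prop}
The axioms \textup{(T1)--(T4)} imply \textup{(V)}.
\end{prop}

\begin{proof}
Call a dense open subset $U$ of an integral scheme $P$ \emph{split} if $\un_U$ is a retract of $u_*\un_{u^{-1}U}$ for some proper, generically finite $u:P'\to P$, where $P'$ is regular and all its components dominate $P$. Suppose first that every integral scheme has a split open subset.

We argue by induction on $\dim P$, and put $m=\delta(P)$. If $U\subset P$ is dense and open, then $M(P-U)[m-1]\ge0$ in $\T(P)$, by induction and Lemma~\ref{lm:supp}(d). By (F1),
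\[
\un_P[m]\ge0\iff M(U)[m]\ge0.
\]
Taking for $U$ a disjoint union of open subsets of the irreducible components, and using Lemma~\ref{lm:supp}(d), we reduce to the case where $P$ is integral. Now let $U$ be split. By (T3) and the same equivalence on $P'$, we have $M(u^{-1}U)[m]\ge0$ in $\T(P')$. The direct image of this object under $u$ is $\ge0$ and has $M(U)[m]$ as a retract. This proves (V).

Split subsets clearly exist in case (a). In the other cases we may assume that $P$ is of finite type over the base, since being split is preserved by pro-\'etale base change. Take an alteration as above, and write its function field extension as a tower of simple extensions. If $d_\epsilon$ is invertible at each step, we get a retraction at the generic point, and then on some $U$ by continuity. Each degree $d$ is invertible in $\T$. So $d_\epsilon$ is invertible if $\langle-1\rangle=1$. It is also invertible if $d$ is odd, because then $d_\epsilon\cdot(\lceil d/2\rceil-\lfloor d/2\rfloor\langle-1\rangle)=d$. In case (b), $d$ is a power of $p$, and one of these two conditions holds.

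In case (c), write $\T=\T^+\times\T^-$ according to $\langle-1\rangle=\pm1$. The argument proves (V) for $\T^+$, and for $\T^-$ on schemes where $2$ is invertible. As $\T^-$ vanishes in characteristic $2$, the unit of $\T^-(P)$ is the direct image of the unit of $\T^-(P[1/2])$. We conclude by Lemma~\ref{lm:supp}(d).
\end{proof}

\section{The homotopy Leray spectral sequences}\label{sec:ss}

From now on we assume only that the $\delta$-homotopy $t$-structure exists. Section~\ref{ss:hom} proves Theorem~\ref{thm:main}, Section~\ref{ss:comp} proves Proposition~\ref{prop:comp}, and Section~\ref{ss:coh} proves Theorem~\ref{thm:coh}.

\subsection{The homological version}\label{ss:hom}

\begin{num}\label{num:niveau}
We first recall how Gersten complexes are defined. For $\F\in\T(B)$, put $H_n(B_{\le p},\F)=\varinjlim H_n(Z,\F)$, where $Z$ runs over the closed subsets of $B$ with $\delta(Z)\le p$. A closed subset $Z'$ of such a $Z$ has $\delta(Z')\le p-1$ exactly when it avoids $Z\cap B_{(p)}$, which is a finite set of generic points of $Z$. The colimit of the localization sequences of all these pairs $Z'\subset Z$ is therefore an exact sequence
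\begin{equation}\label{eq:niveau}
H_n(B_{\le p-1},\F)\xrightarrow{a}H_n(B_{\le p},\F)\xrightarrow{b}\bigoplus_{x\in B_{(p)}}H_n(x,\F)\xrightarrow{c}H_{n-1}(B_{\le p-1},\F)\xrightarrow{a}\cdots.
\end{equation}
This is an exact couple, natural in $\F$, with
\[
E^1_{p,q}(\F)=\bigoplus_{x\in B_{(p)}}H_{p+q}(x,\F).
\]
As in \cite[Def.~3.2.4]{ADN}, the \emph{Gersten complex} of $\F$ is the row $E^1_{*,0}(\F)$, and $A^\delta_*(B,\F)$ is its homology.
\end{num}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the spectral sequence of \eqref{eq:niveau} for $\F=f_*\G$. Since $\delta$ is bounded on $B$, it has finitely many columns and converges to $H_*(B,\F)=H_*(X,\G)$, with the filtration iii). By (BC),
\[
E^1_{p,q}(\F)=\bigoplus_{x\in B_{(p)}}H_{p+q}(X_x,\G),
\]
which gives i). By Definition~\ref{df:t} and the long exact sequences of the truncation triangles, the two maps
\begin{equation}\label{eq:zigzag}
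\F\longleftarrow\tau_{\ge q}\F\longrightarrow H^\delta_q(\F)[q]
\end{equation}
induce isomorphisms on $H_{\delta(x)+q}(x,-)$ for every $x\in B$. So they identify the row $E^1_{*,q}(\F)$ with the Gersten complex of $H^\delta_q(\F)$. This gives ii) and the formula for $E^2$.
\end{proof}

If $f$ is of finite type, a closed point of a nonempty fiber $X_x$ has the same value of $\delta$ as $x$. Thus i) also confines the spectral sequence to the columns $\delta_-(X)\le p\le\delta_+(X)$.

\subsection{The tower of truncations}\label{ss:comp}

\begin{proof}[Proof of Proposition~\ref{prop:comp}]
Let $\F\in\T(B)$ and $n=p+q$. The derived couple of \eqref{eq:niveau} has the terms $E^2_{p,q}(\F)$ and
\[
D^2_{p,q}(\F)=\im\big(H_n(B_{\le p},\F)\to H_n(B_{\le p+1},\F)\big),
\]
and exact sequences $D^2_{p-1,q+1}\xrightarrow{a}D^2_{p,q}\xrightarrow{b}E^2_{p,q}\xrightarrow{c}D^2_{p-2,q+1}$. We claim that the two natural maps
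\begin{equation}\label{eq:D}
D^2_{p,q}(\F)\longleftarrow D^2_{p,q}(\tau_{\ge q}\F)\longrightarrow H_n(B,\tau_{\ge q}\F)
\end{equation}
are bijective. By Lemma~\ref{lm:supp}(b) applied to $\tau_{<q}\F$, the map $\tau_{\ge q}\F\to\F$ is bijective on $H_n(B_{\le p},-)$ and injective on $H_n(B_{\le p+1},-)$. This settles the first map. The page $E^1(\tau_{\ge q}\F)$ vanishes below row $q$, so \eqref{eq:niveau} gives
\[
H_n(B_{\le p},\tau_{\ge q}\F)\twoheadrightarrow H_n(B_{\le p+1},\tau_{\ge q}\F)\xrightarrow{\ \sim\ }H_n(B,\tau_{\ge q}\F).
\]
This settles the second. Both maps commute with the maps to $H_n(B,\F)$, which proves the assertion about filtrations.

Put $\F''=H^\delta_q(\F)[q]$. By \eqref{eq:D} we have $D^2_{*,q+1}(\F'')=0$. Using also \eqref{eq:zigzag}, we obtain
\[
E^2_{p,q}(\F)\simeq E^2_{p,q}(\F'')\xleftarrow[\sim]{\ b\ }D^2_{p,q}(\F'')\simeq H_n(B,\F'')=H_p\big(B,H^\delta_q(\F)\big).
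\]
By naturality, these identifications take $a$ and $b$ to the maps induced by $\tau_{\ge q+1}\F\to\tau_{\ge q}\F\to\F''$.

It remains to identify $c$. By naturality we may assume $\F\ge q$. We then have a triangle $\F'\to\F\to\F''\xrightarrow{\partial}\F'[1]$ with $\F'=\tau_{\ge q+1}\F$. Let $e\in H_n(B,\F'')$. By Lemma~\ref{lm:supp}(a), $e$ comes from some $\alpha\in H_n(Z,\F'')$ with $\delta(Z)\le p$. By the same lemma, $\partial\alpha$ comes from some $\beta\in H_{n-1}(Z',\F')$ with $Z'\subset Z$ and $\delta(Z')\le p-2$. Complete $\alpha$ and $\beta$ to a morphism of triangles:
\[
\xymatrix@R=18pt{
M(Z-Z')[n]\ar[r]\ar@{-->}[d]_{\gamma} & M(Z)[n]\ar[r]\ar[d]_{\alpha} & M(Z')[n]\ar[r]\ar[d]_{\beta} & M(Z-Z')[n+1]\ar@{-->}[d]_{\gamma[1]}\\
\F\ar[r] & \F''\ar[r]^{\partial} & \F'[1]\ar[r] & \F[1].
}
\]
The map $\gamma$ defines an element of $E^1_{p,q}(\F)$. By the left square it represents the class in $E^2_{p,q}(\F)$ corresponding to $e$. By the right square, $c(\gamma)$ is the image of $\beta$, up to a sign depending only on the degrees. Under \eqref{eq:D}, the image of $\beta$ corresponds to $\partial e\in H_{n-1}(B,\F')$. So $c$ corresponds to $\pm\partial$.
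\end{proof}

\subsection{The cohomological version}\label{ss:coh}

\begin{proof}[Proof of Theorem~\ref{thm:coh}]
The first assertion is Theorem~\ref{thm:main} with $E_r^{p,q}=E^r_{-p,-q}$. For the others we keep homological indices, and consider the ring spectrum $\F=f_*\G$. For closed $Z,Z'\subset B$, the formula $M(Z)\otimes M(Z')=M(Z\cap Z')$ gives associative products
\begin{equation}\label{eq:cup}
H_m(Z,\F)\otimes H_n(Z',\F)\to H_{m+n}(Z\cap Z',\F).
\end{equation}
They are compatible with enlarging $Z$ and $Z'$, and for $Z=Z'=B$ they give the product of $H_*(X,\G)$. The same construction applies to any pairing of objects of $\T(B)$, and is natural in the pairing.

As $\delta\ge0$, there are no columns with $p<0$, and $E^1_{0,*}$ is the ring $I=H_*(B_{\le0},\F)$. Let $J$ be the kernel of $I\to H_*(B,\F)$. Enlarging either support in \eqref{eq:cup} to $B$ shows that $JI=IJ=0$. We have $E^r_{0,*}=I/J_r$ with $J_r\subset J$, and $E^\infty_{0,*}=I/J=N_0$.

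Give $E^r_{0,*}$ the quotient product, and declare every product involving another column to be zero. In the Leibniz rule all three terms vanish. Indeed, $d^r$ is zero on column $0$, and its image in column $0$ lies in $J/J_r$. So $E^r$ is a differential graded algebra, and its homology algebra is $E^{r+1}$. On the abutment, \eqref{eq:cup} gives
\[
N_p\cdot N_{p'}\subset N_{\min(p,p')}.
\]
For $p,p'\ge0$ we have $\min(p,p')<p+p'$ unless $p=p'=0$. Hence the filtration is multiplicative, and its graded ring is $E^\infty$.

Finally we identify the product on $E^2$. By the last assertion of Theorem~\ref{thm:crit}, the product of $\F$ lifts uniquely to $\tau_{\ge q}\F\otimes\tau_{\ge q'}\F\to\tau_{\ge q+q'}\F$. It then descends uniquely to $H^\delta_q(\F)\otimes H^\delta_{q'}(\F)\to H^\delta_{q+q'}(\F)$. This induces
\[
H_p\big(B,H^\delta_q(\F)\big)\otimes H_{p'}\big(B,H^\delta_{q'}(\F)\big)\to H_{p+p'}\big(B,H^\delta_{q+q'}(\F)\big).
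\]
By Lemma~\ref{lm:supp}(a), such a product is supported on a closed $Z$ with $\delta(Z)\le\min(p,p')$. By Lemma~\ref{lm:supp}(b), it vanishes unless $p=p'=0$. For $p=p'=0$ it agrees with our product, by the naturality of \eqref{eq:cup} along the maps \eqref{eq:zigzag}.
\end{proof}

The product on $E^2$ determines the products on all later pages, so this is the multiplicative structure of \cite[Th.~4.2.5]{ADN}.

\begin{rem}\label{rem:pos}
Suppose that $\delta(x)<0$ for some closed point $x\in B$. Take $\T=\SH$, $X=\{x\}$ and $\G=\un_X$. The unit of $H_*(X,\G)$ is nonzero and lies in $N_{\delta(x)}$, whereas $N_{2\delta(x)}=0$. So the filtration is not multiplicative, and the hypothesis $\delta\ge0$ is necessary in Theorem~\ref{thm:coh}.
\end{rem}

\begin{thebibliography}{ADN}

\bibitem[AJS]{AJS} L.~Alonso Tarr\'io, A.~Jerem\'ias L\'opez and M.~J.~Souto Salorio, \emph{Construction of $t$-structures and equivalences of derived categories}, Trans. Amer. Math. Soc. \textbf{355} (2003).

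\bibitem[ADN]{ADN} A.~Asok, F.~D\'eglise and J.~Nagel, \emph{The homotopy Leray spectral sequence}, arXiv:1812.09574. Numbers refer to the version of December 2018.

\bibitem[Ay1]{Ay1} J.~Ayoub, \emph{Les six op\'erations de Grothendieck et le formalisme des cycles \'evanescents dans le monde motivique (I)}, Ast\'erisque \textbf{314} (2007).

\bibitem[Ay2]{Ay2} J.~Ayoub, \emph{$\mathbf P^1$-localisation et une classe de Kodaira--Spencer arithm\'etique}, Tunis. J. Math. \textbf{3} (2021).

\bibitem[BO]{BO} S.~Bloch and A.~Ogus, \emph{Gersten's conjecture and the homology of schemes}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974).

\bibitem[Bo1]{Bo1} M.~Bondarko, \emph{Motivically functorial coniveau spectral sequences; direct summands of cohomology of function fields}, arXiv:0812.2672.

\bibitem[Bo2]{Bo2} M.~Bondarko, \emph{On perverse homotopy $t$-structures, coniveau spectral sequences, cycle modules, and relative Gersten weight structures}, arXiv:1409.0525.

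\bibitem[BD]{BD} M.~Bondarko and F.~D\'eglise, \emph{Dimensional homotopy t-structures in motivic homotopy theory}, Adv. Math. \textbf{311} (2017); arXiv:1512.06044.

\bibitem[BK]{BK} T.~Bouis and A.~Kundu, \emph{$\mathbb A^1$-connectivity of motivic spaces}, arXiv:2512.10712.

\bibitem[BG]{BG} K.~Brown and S.~Gersten, \emph{Algebraic $K$-theory as generalized sheaf cohomology}, in Algebraic $K$-theory I, Lecture Notes in Math. \textbf{341}, Springer, 1973.

\bibitem[CD1]{CD1} D.-C.~Cisinski and F.~D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019; arXiv:0912.2110.

\bibitem[CD2]{CD2} D.-C.~Cisinski and F.~D\'eglise, \emph{Integral mixed motives in equal characteristic}, Doc. Math., Extra Volume Merkurjev (2015).

\bibitem[CM]{CM} D.~Clausen and A.~Mathew, \emph{Hyperdescent and \'etale $K$-theory}, Invent. Math. \textbf{225} (2021).

\bibitem[De]{De} F.~D\'eglise, \emph{Suite spectrale du coniveau et $t$-structure homotopique}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{23} (2014).

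\bibitem[DFJ]{DFJ} F.~D\'eglise, N.~Feld and F.~Jin, \emph{Perverse homotopy heart and MW-modules}, arXiv:2210.14832.

\bibitem[EK]{EK} E.~Elmanto and A.~A.~Khan, \emph{Perfection in motivic homotopy theory}, Proc. Lond. Math. Soc. (3) \textbf{120} (2020); arXiv:1812.07506.

\bibitem[Mo]{Mo} F.~Morel, \emph{The stable $\mathbb A^1$-connectivity theorems}, $K$-Theory \textbf{35} (2005).

\bibitem[MV]{MV} F.~Morel and V.~Voevodsky, \emph{$\mathbf A^1$-homotopy theory of schemes}, Publ. Math. IH\'ES \textbf{90} (1999).

\bibitem[Pa]{Pa} K.~Paranjape, \emph{Some spectral sequences for filtered complexes and applications}, J. Algebra \textbf{186} (1996).

\bibitem[Ro]{Ro} M.~Rost, \emph{Chow groups with coefficients}, Doc. Math. \textbf{1} (1996).

\bibitem[SS]{SS} J.~Schmidt and F.~Strunk, \emph{Stable $\mathbb A^1$-connectivity over Dedekind schemes}, Ann. $K$-Theory \textbf{3} (2018); arXiv:1602.08356.

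\bibitem[Te]{Te} M.~Temkin, \emph{Tame distillation and desingularization by $p$-alterations}, Ann. of Math. (2) \textbf{186} (2017).

\bibitem[Vo]{Vo} V.~Voevodsky, \emph{$\mathbf A^1$-homotopy theory}, Doc. Math., Extra Volume ICM I (1998).

\end{thebibliography}

\end{document}
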